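\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal R}

\title{Complete Life Cycles of Dipole-Type Blocking: Solutions of the Full Vorticity Equation and the Critical Westerly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Life cycles of atmospheric dipole-type blocking (DB) are constructed as smooth solutions of the unforced, inviscid, equivalent barotropic vorticity equation in a beta-plane channel with rigid walls. No reduced equation is assumed to hold, and the amplitude is not small. It is proved that every smooth amplitude history below the overturning amplitude, run sufficiently slowly, is followed by a long dipole with an arbitrarily small uniform error in velocity. The dipole is steered by a weak time-dependent westerly shear which is itself part of the solution. The amplitude limit is sharp among flows antisymmetric about the channel axis: a stronger long dipole cannot grow from a weak disturbance, and in a uniform westerly it never decays. In this class a complete life cycle of a long dipole is therefore possible if and only if the westerly is below $\beta W^2/4\pi^2$, where $W$ is the channel width. Explicit laws give the intensity, zonal scale and life period of DB in terms of the westerly and its shear.
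\end{abstract}

\section{Introduction}

Atmospheric blocking interrupts the midlatitude westerlies for a week or more and brings persistent anomalous weather. In dipole-type blocking (DB) the jet splits around a high on the poleward side and a low on the equatorward side (Rex 1950). A theory of DB has to account for this pattern, for its growth out of a nearly zonal flow, and for its decay.

The pattern was explained first. Solitary Rossby waves were found by Long (1964), and steady models of DB were built from modons by McWilliams (1980) and from Korteweg--de Vries (KdV) solitons by Malguzzi and Malanotte-Rizzoli (1984). Warn (1983) showed formally that long Rossby waves on a weak shear can have finite amplitude. Such waves can be calculated up to a critical amplitude, beyond which they carry a recirculating core (Derzho and Grimshaw 2005).

Onset and decay have been treated with numerical or reduced models. Shutts (1983) generated blocks by eddy forcing and noted that the westerly must be weak. Luo et al.\ (2001) described the life cycle by an eddy-forced nonlinear Schr\"odinger equation, and Luo et al.\ (2019) extended that theory to show that a weak potential vorticity (PV) gradient favors long-lived blocks. Nakamura and Huang (2018) modeled onset by a traffic equation for wave activity. Hodyss and Nathan (2004) studied solitary waves in zonally varying jets with a variable coefficient KdV (VCKdV) equation.

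Our starting point is the work of Huang et al.\ (2007). They derived a VCKdV equation for a time-dependent background, and argued from one of its solutions that a DB life cycle can occur without eddy forcing. Their argument leaves this claim open. The reduction is a formal expansion for small amplitude, whereas a block must be strong enough to reverse the wind. Moreover, the rise and fall of their solution is put in through a prescribed phase of the meridional mode. That phase is a boundary datum, and the mode carries fluid across the boundary.

Rigorous results on solitons in slowly varying media are available for KdV-type equations themselves (Dejak and Sigal 2006; Holmer 2011; Mu\~noz 2011). They do not apply to the vorticity equation, which is two-dimensional, has no smoothing, and conserves PV on every particle. To our knowledge no such result has been published for Rossby waves.

Two questions thus remain. Does the full unforced equation, with impermeable walls, have solutions that go through a complete DB life cycle? If so, how weak must the westerly be? Theorem~1 answers the first question: every amplitude history below the overturning amplitude occurs. Theorem~2 shows that this amplitude limit is sharp for antisymmetric long dipoles, and Corollary~1 gives the resulting critical westerly.

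Section 2 contains the model and the construction. Section 3 proves sharpness and diagnoses the effects of the mean westerly, its shear and its time dependence. Section 4 compares the threshold with published observations, and Section 5 concludes.

\section{Theoretical model}

\subsection{Derivation of the normalized equation}

We use the same equation as Huang et al.\ (2007),
\begin{equation}\label{eq:qg}
q_t+\{\psi,q\}=0,\qquad q=\nabla^2\psi-F\psi+\beta y,\qquad \{f,g\}=f_xg_y-f_yg_x,
\end{equation}
with $\beta>0$ and $F\ge0$. The unit of length is chosen so that the channel is $x\in\mathbb R$, $|y|\le\pi$. The walls are rigid: $\psi=\mp\pi U$ at $y=\pm\pi$, where $U>0$ is the mean westerly. Put
\[
\mu=1+F,\qquad V=\frac{\beta+FU}{\mu},\qquad \sigma=\frac{\mu}{4+F},\qquad \gamma_*=1-\sigma=\frac{3}{4+F}.
\]
Long waves with the structures $\sin y$ and $\sin2y$ travel at the speeds $U-V$ and $U-\sigma V$. We move with the latter and write
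\begin{equation}\label{eq:frame}
\psi=-Uy+V\phi\big(x-(U-\sigma V)t,\;y,\;Vt\big).
\end{equation}
Then $q=\mu V\theta$ with $\theta=y+\mu^{-1}(\nabla^2-F)\phi$. In the new variables, again called $x$ and $t$, equation (\ref{eq:qg}) reads $\theta_t+\{\phi-\sigma y,\theta\}=0$. Since $\{\theta,\theta\}=0$, this is
\begin{equation}\label{eq:main}
\theta_t+\{K(\theta-y),\theta\}=0,\qquad K=\sigma-\mu G,\qquad G=(F-\nabla^2)^{-1},
\end{equation}
with $\phi=-\mu G(\theta-y)$. No approximation has been made.

Throughout, $\theta-y$ is odd and $2\pi$-periodic in $y$. This antisymmetry is preserved by (\ref{eq:main}) and makes $\phi$ vanish on the axis and on the walls. Integrals, the product $\ip{\cdot}{\cdot}$ and the norm $\|\cdot\|$ refer to the channel with the measure $dx\,dy/\pi$. On odd functions $G$ is bounded from $L^2$ to $H^2$, from $L^1$ to $L^2$ and from $L^4$ to $C^1$, also when $F=0$. We often use $\ip{f}{\{g,h\}}=\ip{g}{\{h,f\}}$.

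Particles keep their value of $\theta$ and stay in their half of the channel, so $\theta-y$ remains bounded. As for the two-dimensional Euler equation (Majda and Bertozzi 2002), data with $\theta-y\in H^\infty$ therefore give unique global solutions in that class. These are the solutions meant below. Since $K$ is symmetric and commutes with $\partial_x$, they conserve $\|\theta-y\|$ and $E(\theta-y)$, where $E(w)=\frac12\ip{Kw}{w}$.

\subsection{Solutions with a prescribed life cycle}

Let $J_2$ be the Bessel function and write
\[
J_2(2R)=R^2j(R^2),\qquad j(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,(n+2)!}.
\]
The series for $j'$ and $j''$ alternate and give $\frac18\le-j'\le\frac16$ and $j''>0$ on $[0,1]$. For $0<a<1$ let $R_a$ be the even, positive, decaying solution of
\begin{equation}\label{eq:R}
R''=-j(a^2)R+J_2'(2R),\qquad R'^2=R^2\,[\,j(R^2)-j(a^2)\,].
\end{equation}
Its maximum is $R_a(0)=a$. Define
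\begin{equation}\label{eq:M}
M(a)=\int_{\mathbb R}R_a^2=\int_0^{a^2}\frac{dz}{\sqrt{j(a^2-z)-j(a^2)}}.
\end{equation}
The bounds on $j'$ give $24a^2\le M^2\le32a^2$. Because $j''>0$, the last integrand increases with $a$, so $M'(a)>0$.

\begin{theorem}
Let $a:[0,T]\to(0,1)$ be any smooth function. There are $C,\eps_0>0$ with the following property. For each $\eps\in(0,\eps_0]$ and all sufficiently small $\nu>0$, equation \eqref{eq:main} has a global smooth solution such that
\begin{equation}\label{eq:thm}
\Big\|\phi(\cdot,t)-R_{a(\nu t)}\big(\eps M(a(\nu t))(x-\xi(t))\big)\sin y\Big\|_{C^1}\le C\eps^2,
\qquad 0\le t\le T/\nu,
\end{equation}
where $|\dot\xi+\gamma_*|\le C\eps^2$. At $t=0$ it satisfies $|\theta-y|\le a(0)+C\eps^2$.
\end{theorem}

The proof has two parts. We first construct stable solitary waves of every amplitude $a<1$, all with the same energy, on a family of weak shears. We then let the shear vary slowly and show that the solution follows this family.

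\subsection{Solitary waves on a weak shear}

Consider the zonal background $y+\lambda\sin2y$ with $0\le\lambda\le\frac14$, and write $\theta=y+\lambda\sin2y+w$. Let $Y(\theta,\lambda)$ be the latitude at which the background has the value $\theta$. The displacement $\eta(w,y,\lambda)=Y-y$ is the smooth function determined by
\begin{equation}\label{eq:eta}
\eta=w-\lambda N,\qquad N=\sin2(y+\eta)-\sin2y.
\end{equation}
It vanishes at $w=0$, and $\frac23\le\eta_w\le2$. If
\begin{equation}\label{eq:tw}
Kw+\gamma\,\eta(w,y,\lambda)=0,
\end{equation}
then $\{Kw,\theta\}=\gamma\{y,\theta\}=-\gamma\theta_x$, so $\theta(x+\gamma t,y)$ solves (\ref{eq:main}).

Fix a compact interval $I\subset(0,1)$ whose interior contains the range of the given history. For $a\in I$ put
\[
A_a(X)=R_a(M(a)X),\qquad \Lambda_a=\frac{M(a)^2}{6\sigma},\qquad s_a=-\frac{M(a)^2j(a^2)}{\mu}.
\]
Then $\int A_a^2\,dX=1$, and (\ref{eq:R}) becomes
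\begin{equation}\label{eq:A}
\mu^{-1}A_a''=s_aA_a+2\gamma_*\Lambda_aJ_2'(2A_a).
\end{equation}
Let $L_0=-\mu^{-1}\partial_X^2+s_a+4\gamma_*\Lambda_aJ_2''(2A_a)$. Fix a nonzero odd $k_0\in C_c^\infty(\mathbb R)$ with $Xk_0(X)\ge0$, so that $\int k_0A_a'\,dX<0$.

\begin{lemma}
On even functions $L_0$ is invertible, and $\ip{L_0^{-1}A_a}{A_a}<0$. For some $c,C>0$ and all $a\in I$,
\[
L_0+C(k_0\otimes k_0+A_a\otimes A_a)\ge c\,(1-\mu^{-1}\partial_X^2).
\]
\end{lemma}

\begin{proof}
We follow the usual slope argument (Weinstein 1986). After rescaling $X$, $L_0$ is a positive multiple of $\mathcal L=-\partial^2-j(a^2)+2J_2''(2R_a)$. Its essential spectrum starts at $j(0)-j(a^2)>0$. The function $R_a'$ lies in its kernel and has one zero. Hence the kernel is spanned by this odd function, and there is exactly one negative eigenvalue.

Differentiating (\ref{eq:R}) gives $\mathcal L\partial_aR_a=2aj'(a^2)R_a$. Thus $\ip{\mathcal L\partial_aR_a}{\partial_aR_a}=aj'(a^2)M'(a)<0$, which gives the first inequality. Any $z\perp R_a$ is $\mathcal L$-orthogonal to the negative direction $\partial_aR_a$, so $\ip{\mathcal Lz}{z}\ge0$. If equality holds, $\mathcal Lz$ is a multiple of $R_a$, and pairing with $\partial_aR_a$ shows that $\mathcal Lz=0$. So $L_0$ is strictly positive on $\{k_0,A_a\}^\perp$. It is coercive there because its essential spectrum is positive. The second inequality follows for large $C$, uniformly in $a$ by compactness.
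\end{proof}

\begin{lemma}
For small $\eps$ and $\lambda_a=\eps^2\Lambda_a$, equation \eqref{eq:tw} has solutions $(w_a,\gamma_a)$, smooth in $a\in I$, with $w_a\in H^\infty$ even in $x$ and
\begin{equation}\label{eq:wa}
E(w_a)=-\frac{\gamma_*}{2\eps},\qquad \|w_a+A_a(\eps x)\sin y\|_{C^1}+|\gamma_a-\gamma_*|\le C\eps^2.
\end{equation}
Let $k=k_0(\eps x)\sin y$ and $L=K+\gamma_a\eta_w(w_a,y,\lambda_a)$. Then $\ip{k_x}{w_a}\ne0$, and there are $c_0,C_0>0$, depending on $\eps$, such that
\begin{equation}\label{eq:coer}
\ip{Lv}{v}\ge c_0\|v\|^2-C_0\big(\ip kv^2+\ip{Kw_a}{v}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We use a long-wave fixed point argument of the kind introduced by Friesecke and Pego (1999). In this proof all norms and products are taken in $(X,y)$, where $X=\eps x$. On $e^{i\zeta X}\sin ny$ the operator $D=K+\gamma_*=1-\mu G$ has the symbol
\[
\frac{\eps^2\zeta^2+n^2-1}{\eps^2\zeta^2+n^2+F}.
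\]
Put $\cR_\eps=(1+\eps^{-2}D)^{-1}$ and $\cR_0=(1-\mu^{-1}\partial_X^2)^{-1}\Pi$, where $\Pi$ projects on $n=1$. The symbols of $\cR_\eps$ and $\cR_0$ differ by at most $\eps^2$ for $n=1$ and by at most $\eps^2/\gamma_*$ for $n\ge2$. Also $K$ differs from its value at $\eps=0$ by $O(\eps^2)$ as a map from $H^2$ to $L^2$.

With $\gamma=\gamma_*+\eps^2s$, equation (\ref{eq:tw}) and the energy condition become
\begin{equation}\label{eq:fp}
w-\cR_\eps\big[(1-s)w+\gamma\Lambda_aN(w,y,\eps^2\Lambda_a)\big]=0,\qquad \ip{Kw}{w}+\gamma_*=0.
\end{equation}
We solve this for $(w,s)\in H^3\times\mathbb R$ with $w$ even in $X$. On bounded sets the left side differs from its value at $\eps=0$ by $O(\eps^2)$ in $C^1$. Bessel's integral gives
\[
\frac1\pi\int_{-\pi}^{\pi}N(-A\sin y,y,0)\sin y\,dy=\frac1\pi\int_{-\pi}^{\pi}\sin(2y-2A\sin y)\sin y\,dy=2J_2'(2A).
\]
By (\ref{eq:A}), the pair $(-A_a\sin y,s_a)$ therefore solves (\ref{eq:fp}) at $\eps=0$.

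The linearization at this pair is triangular. It is the identity on the modes $n\ge2$. Its block on the first mode and the variable $s$ is
\[
(h,s')\mapsto\big((1-\mu^{-1}\partial_X^2)^{-1}(L_0h-s'A_a),\;2\gamma_*\ip{A_a}{h}\big),
\]
which is invertible by Lemma~1. The contraction mapping principle gives a solution within $O(\eps^2)$ of this pair, smooth in $a$. This proves (\ref{eq:wa}) and $\ip{k_x}{w_a}\neq0$. Higher regularity follows from $\sigma w+\gamma\eta=\mu Gw$, because the left side is a diffeomorphism in $w$.

Finally,
\[
\eps^{-2}L+C(k\otimes k+Kw_a\otimes Kw_a)=\cR_\eps^{-1}+B_\eps,
\]
where $B_\eps=s-1-\gamma\Lambda_aN_w+C(k\otimes k+Kw_a\otimes Kw_a)$. As $\eps\to0$ we have $Kw_a\to\gamma_*A_a\sin y$, and $B_\eps$ converges in operator norm to a limit $B_0$. For large $C$, Lemma~1 says that $1+\cR_0^{1/2}B_0\cR_0^{1/2}\ge c'>0$. By norm convergence the same holds, with $c'/2$, for small $\eps$. Since $\cR_\eps^{-1}\ge1$, we obtain (\ref{eq:coer}).
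\end{proof}

From now on $\eps$ is fixed. Put $\Theta=y+\lambda_a\sin2y+w_a$. By (\ref{eq:wa}),
\begin{equation}\label{eq:mono}
\Theta_y\ge1-\max I-C\eps^2>0.
\end{equation}
This is where the restriction $a<1$ is essential: no PV contour is closed. Call a family $f_a$ \emph{localized} if it is smooth in $(a,x,y)$ and each of its derivatives, multiplied by $e^{\delta|x|}$, is bounded in $L^2$ uniformly on $I$.

\begin{lemma}
If $\delta>0$ is small, $w_a$ is localized. For each localized $f$ there are a localized $h$ and a smooth $g$ such that
\begin{equation}\label{eq:corr}
h\perp k,\quad h\perp Kw_a,\qquad Lh-f\in\operatorname{span}\{k,Kw_a\},\qquad \{\Theta,g\}=h.
\end{equation}
The functions $g$, $\nabla g$, $\partial_ag$ and $e^{\delta|x|}g_x$ are bounded, uniformly on $I$.
\end{lemma}

\begin{proof}
Cutting off the tail of $Kw_a$ in (\ref{eq:coer}) gives, for a large $x_0$,
\[
\|z\|\le C\big(\|Lz\|+\|z\|_{L^2(|x|<x_0)}\big).
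\]
Let $m_n=n\cosh\delta x/(n+\cosh\delta x)$. Since $|m_n'|+|m_n''|\le C\delta m_n$, the operator $m_nGm_n^{-1}-G$ has norm $O(\delta)$. For small $\delta$ it follows that $\|m_nz\|\le C(\|m_nLz\|+\|z\|)$, and we let $n\to\infty$. Derivatives are then estimated from $z=(Lz+\mu Gz)/(\sigma+\gamma_a\eta_w)$. Thus any $z\in L^2$ inherits the weighted bounds of $Lz$. Apply this to $L\partial_xw_a=0$ and integrate from infinity. Then apply it to the $a$-derivatives of (\ref{eq:tw}). This shows that $w_a$ is localized.

By (\ref{eq:coer}) and the Lax--Milgram theorem on $\{k,Kw_a\}^\perp$, there is a unique $h$ with the first three properties. It is smooth in $a$, and it is localized by the same argument. By (\ref{eq:mono}) each level curve of $\Theta$ is a graph over the $x$-axis. Along such a curve the equation $\{\Theta,g\}=h$ reads $dg/dx=-h/\Theta_y$. Integrate it from $x=0$, with $g=0$ there. The result is odd and periodic in $y$. The integrand and its derivatives decay exponentially, so $g$, $\nabla g$ and $\partial_ag$ are bounded. Lastly $g_x=(\Theta_xg_y-h)/\Theta_y$ decays exponentially.
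\end{proof}

\subsection{Slow evolution through a varying shear}

We now prove Theorem~1. Constants may depend on $\eps$ and on the history, but not on $\nu$. The Lyapunov functional is of Arnold's (1966) type and uses the finite-amplitude pseudomomentum of Killworth and McIntyre (1985). Its derivative has a term linear in the error, which we remove with a truncated corrector. Related truncations are used by Avron and Elgart (1999) for adiabatic limits without a spectral gap, and by Mu\~noz (2011) for the shelf behind a KdV soliton.

\paragraph{Step 1: the solution.}
Extend the history to a smooth map $\mathbb R\to I$ that is constant near $\pm\infty$. Let $Z(\tau)=-\int_0^\tau\gamma_{a(\tau')}d\tau'$ and $\alpha=a\circ Z^{-1}$. Choose $\bar\lambda\in C_c^\infty(\mathbb R)$ with $0\le\bar\lambda\le\max_I\lambda_a$ and $\bar\lambda(Z)=\lambda_{\alpha(Z)}$ on $[Z(T)-1,1]$. Let $\theta$ be the solution of (\ref{eq:main}) given by
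\begin{equation}\label{eq:data}
\theta=y+b+w,\qquad b=\bar\lambda(\nu x)\sin2y,\qquad w|_{t=0}=w_{a(0)}.
\end{equation}
The symbol of $K$ on $e^{i\zeta x}\sin2y$ is $\sigma\zeta^2/(\zeta^2+4+F)$. Hence
\begin{equation}\label{eq:Kb}
\|\partial_x^i\partial_y^lKb\|=O(\nu^{3/2+i}),
\end{equation}
so the background is almost steady in our frame.

Define $\xi(t)$ by $\xi(0)=0$ and $\ip{k}{\tilde w}=0$, where a tilde denotes evaluation at $x+\xi(t)$. In the rest of the proof $a$ stands for $\alpha(\nu\xi(t))$, and $v=\tilde w-w_a$. We work on the largest interval $[0,t_*]\subset[0,T/\nu]$ on which
\begin{equation}\label{eq:boot}
\|v\|\le d_0,\qquad |\nu\xi(t)-Z(\nu t)|\le1.
\end{equation}
Here $d_0$ is small and independent of $\nu$. Since $\ip{k_x}{w_a}\ne0$, the implicit function theorem continues $\xi$ smoothly as long as (\ref{eq:boot}) holds. The functions $w$ and $v$ are uniformly bounded.

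Conservation of $E(b+w)$, together with (\ref{eq:Kb}) and (\ref{eq:wa}), gives $E(w)=E(w_a)+O(\nu)$. Since $k$ is odd and $w_a$ is even in $x$, we get
\begin{equation}\label{eq:orth}
\ip kv=0,\qquad \ip{Kw_a}{v}=-\tfrac12\ip{Kv}{v}+O(\nu).
\end{equation}

\paragraph{Step 2: the equation in the frame of the wave.}
We have
\[
\tilde w_t=\dot\xi\tilde w_x-\{K\tilde w+K\tilde b,\;\Theta+v+b_1\},\qquad b_1=\tilde b-\lambda_a\sin2y,
\]
with $|\partial_xb_1|\le C\nu$ and $|\partial_yb_1|\le C\nu|x|$. From $Kw_a=-\gamma_a(Y(\Theta,\lambda_a)-y)$ we find
\[
\{K\tilde w,\Theta+v\}=-\gamma_a\tilde w_x+\{Lv,\Theta\}-\mu\{Gv,v\}.
\]
Test with a smooth compactly supported $g$, and move all derivatives off $\tilde w$, $K\tilde w$ and $v$. Using (\ref{eq:Kb}), we obtain
\begin{equation}\label{eq:weak}
\begin{split}
\ip{g}{\tilde w_t}={}&-(\dot\xi+\gamma_a)\ip{g_x}{\tilde w}-\ip{L\{\Theta,g\}}{v}\\
&+O\big(\|\nabla g\|_\infty\|v\|^2\big)+O\big(\nu\|g\|_{H^1}+\nu\|xg_x\|\big).
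\end{split}
\end{equation}
For $g=k$ the left side vanishes. Therefore
\begin{equation}\label{eq:xi}
\dot\xi+\gamma_a=\ip{f_0}{v}+O(\|v\|^2+\nu),\qquad f_0=-\frac{L\{\Theta,k\}}{\ip{k_x}{w_a}}.
\end{equation}
The family $f_0$ is localized. In particular $\dot\xi=O(1)$ and $\dot a=O(\nu)$.

\paragraph{Step 3: a coercive functional.}
Let $p(w,y,\lambda)=\int_0^w\eta(z,y,\lambda)\,dz$ and $\kappa(Z)=Z^2/(1+Z^2)$. Define
\[
e(t)=\int\rho\,p(w,y,\bar\lambda(\nu x))-\int p(w_a,y,\lambda_a),\qquad \rho=1+C_1\kappa(\nu(x-\xi)).
\]
The weight compensates for the different shear far from the wave. We claim that, for large $C_1$ and small $d_0$,
\begin{equation}\label{eq:lower}
\|v\|^2\le C(e+C\nu).
\end{equation}
In the frame of the wave, $\rho-1$ and $\bar\lambda-\lambda_a$ are $O(\nu|x|)$. Taylor's formula, the decay of $w_a$, (\ref{eq:tw}) and (\ref{eq:orth}) give
\[
2\gamma_ae=\ip{Kv}{v}+\gamma_a\int mv^2+O(\nu),\qquad m=\rho\,\eta_w(w_a+\vartheta v,y,\bar\lambda),
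\]
with $0\le\vartheta\le1$. We have $m\ge0$. Since $|\bar\lambda-\lambda_a|\le C\kappa^{1/2}$, we also have, with $C$ independent of $C_1$,
\[
m-\eta_w(w_a,y,\lambda_a)\ge-C|v|-C\kappa^{1/2}+\tfrac12C_1\kappa\ge-C|v|-\frac{C^2}{2C_1}.
\]
Choose $C_1$ and $d>0$ so that the right side is at least $-c_0/(2\gamma_a)$ wherever $|v|\le d$.

Split $v=v_1+v_2$ with $v_2=v\mathbf 1_{\{|v|>d\}}$. Then $\|v_2\|_{L^1}\le\|v\|^2/d$, so $\|Gv_2\|=O(\|v\|^2)$. By (\ref{eq:orth}), $\ip{k}{v_1}$ and $\ip{Kw_a}{v_1}$ are $O(\|v\|^2+\nu)$. Moreover
\[
2\gamma_ae\ge\ip{Lv_1}{v_1}-\tfrac12c_0\|v_1\|^2+\sigma\|v_2\|^2-C\|v\|^3-C\nu.
\]
Now (\ref{eq:coer}) proves (\ref{eq:lower}).

\paragraph{Step 4: the derivative of the functional.}
Write $\lambda=\bar\lambda(\nu x)$, $\omega=Kw+Kb$ and $r(w,y,\lambda)=\frac12(\cos2Y-\cos2y)$. Subscripts on $\eta,p,r$ denote partial derivatives, and $D_y$ denotes the total derivative in $y$. From $\partial_\lambda Y=-\sin2Y\,\partial_\theta Y$ we get
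\[
-\{\theta,\eta\}=\theta_x-\lambda_x\sin2Y\,D_yY=w_x+\lambda_xD_yr.
\]
Since $\ip{\rho\eta}{w_t}=-\ip{\omega}{\{\theta,\rho\eta\}}$, we obtain the exact identity
\begin{equation}\label{eq:dP}
\frac{d}{dt}\int\rho p=\ip{\rho\lambda_x\omega}{D_yr}+\Big[\int\rho_tp+\ip{\rho\omega}{w_x}+\ip{\rho_x\omega}{\eta\theta_y}\Big].
\end{equation}

All derivatives of $w$ can be removed from the right side. For any smooth $\Phi(w,y,\lambda)$, periodic in $y$,
\begin{equation}\label{eq:rule}
\int_{-\pi}^\pi\Phi\,w_y\,dy=-\int_{-\pi}^\pi\!\int_0^w\Phi_y(z,y,\lambda)\,dz\,dy.
\end{equation}
In the last term of (\ref{eq:dP}), use this rule on the part $\sigma w$ of $\omega$. On the remaining parts, write $\eta w_y=D_yp-p_y$ and integrate by parts. With $\chi=Gw$ we also have
\[
\ip{\rho Kw}{w_x}=\tfrac12\int\rho_x\big[-\sigma w^2+\mu(F\chi^2+|\nabla\chi|^2-2\chi\chi_{xx})\big].
\]
After one integration by parts, every term containing $Kb$ is $O(\nu^{5/2})$ by (\ref{eq:Kb}). Since $w$ is bounded, the bracket in (\ref{eq:dP}) is at most
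\[
C\int(|\rho_t|+|\rho_x|)\big(w^2+\chi^2+|\nabla\chi|^2+\chi_{xx}^2\big)+C\nu^{5/2}
\]
in absolute value. Here $|\rho_t|+|\rho_x|\le C\nu\min(1,\nu|x-\xi|)$ and $w_a$ is localized. So the bracket is $O(\nu\|v\|^2+\nu^2)$.

By (\ref{eq:rule}), the remaining term is
\[
\ip{\rho\lambda_xKw}{D_yr}=\int\rho\lambda_xQ,\qquad Q=\mu(Gw)_y\,r+\sigma\int_0^wr_y(z,y,\lambda)\,dz.
\]
Expand $Q$ about $w_a$. The remainder after the linear term is at most $C(v^2+|\nabla Gv|^2)$. The terms of order zero and one have localized coefficients. In them we may replace $\lambda$ by $\lambda_a$ and $\rho\lambda_x$ by $\nu\bar\lambda'(\nu\xi)$, at a cost $O(\nu^2)$. Thus
\begin{equation}\label{eq:dP2}
\frac{d}{dt}\int\rho p=\nu\bar\lambda'(\nu\xi)\big[\ip{Kw_a}{D_yr}+\ip{f_1}{v}\big]+O(\nu\|v\|^2+\nu^2).
\end{equation}
Here $f_1=\mu(Gw_a)_yr_w-\mu GD_yr+\sigma r_y$ is localized. In (\ref{eq:dP2}) and in the rest of this step, $\eta$, $p$ and $r$ on the right are evaluated at $(w_a,y,\lambda_a)$.

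The term of order zero cancels from $\dot e$. Indeed, (\ref{eq:eta}) gives $\eta_\lambda=-N\eta_w$, and integration in $w$ gives $p_\lambda=\eta\sin2y+r$. On the other hand,
\[
\int\eta\,D_yr=\int\eta\sin2y-\tfrac12\int(D_yY-1)\cos2Y=\int(\eta\sin2y+r),
\]
where the $y$-integration is done first. With $P_a=\int p_\lambda$, equation (\ref{eq:tw}) therefore gives $\ip{Kw_a}{D_yr}=-\gamma_aP_a$. Next, $\ip{\eta}{\partial_aw_a}=-\gamma_a^{-1}\partial_aE(w_a)=0$, because all the waves have the same energy. Hence
\[
\frac{d}{dt}\int p(w_a,y,\lambda_a)=\nu\bar\lambda'(\nu\xi)\,\dot\xi\,P_a.
\]
Subtracting this from (\ref{eq:dP2}) and using (\ref{eq:xi}), we arrive at
\begin{equation}\label{eq:de}
\dot e=\nu\bar\lambda'(\nu\xi)\ip fv+O(\nu\|v\|^2+\nu^2),\qquad f=f_1-P_af_0.
\end{equation}

\paragraph{Step 5: removal of the linear term.}
Take $h$ and $g$ from Lemma~3 for this $f$. The function $g$ need not decay. Multiply it by a smooth cutoff in $x/\ell$, equal to one for $|x|\le\ell$ and to zero for $|x|\ge2\ell$, and call the result $g_\ell$. Uniformly in $\ell\ge1$,
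\begin{gather*}
\|\nabla g_\ell\|_\infty+\|\partial_xg_\ell\|\le C,\qquad \|\{\Theta,g_\ell\}-h\|\le C\ell^{-1/2},\\
\|g_\ell\|_{H^1}+\|x\partial_xg_\ell\|+\|\partial_ag_\ell\|\le C\ell^{1/2}.
\end{gather*}
Since $\{Kw_a,\Theta\}=-\gamma_a\partial_xw_a$ and $h\perp Kw_a$,
\[
\ip{\partial_xg_\ell}{w_a}=\gamma_a^{-1}\ip{Kw_a}{\{\Theta,g_\ell\}}=O(\ell^{-1/2}).
\]
By (\ref{eq:corr}) and (\ref{eq:orth}), $\ip{Lh}{v}=\ip fv+O(\|v\|^2+\nu)$. Insert $g_\ell$ in (\ref{eq:weak}), and use (\ref{eq:xi}) and $\ell^{-1/2}\|v\|\le\|v\|^2+\ell^{-1}$. This gives
\[
\frac{d}{dt}\ip{g_\ell}{\tilde w}=-\ip fv+O\big(\|v\|^2+\ell^{-1}+\nu\ell^{1/2}\big).
\]

Take $\ell=\nu^{-2/3}$ and put $\hat e=e+\nu\bar\lambda'(\nu\xi)\ip{g_\ell}{\tilde w}$. Then $|\hat e-e|\le C\nu^{2/3}$ and $e(0)=O(\nu)$. By (\ref{eq:de}) and (\ref{eq:lower}),
\[
\frac{d\hat e}{dt}\le C\nu\big(\|v\|^2+\nu^{2/3}\big)\le C\nu\big(\hat e+C\nu^{2/3}\big).
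\]
Gronwall's inequality gives $\|v\|\le C\nu^{1/3}$ on $[0,t_*]$. By (\ref{eq:xi}), $\nu\xi$ then solves $dZ/d\tau=-\gamma_{\alpha(Z)}$, with $\tau=\nu t$, up to $O(\nu^{1/3})$. Therefore
\begin{equation}\label{eq:final}
\|v\|+|\dot\xi+\gamma_a|+|\nu\xi-Z(\nu t)|+|\alpha(\nu\xi)-a(\nu t)|\le C\nu^{1/3}.
\end{equation}
For small $\nu$ this is stronger than (\ref{eq:boot}), so $t_*=T/\nu$.

It remains to return to $\phi=-\mu G(b+w)$. Since $v$ is bounded, $\|Gv\|_{C^1}\le C\|v\|_{L^4}\le C\nu^{1/6}$. In $C^1$, and with constants independent of $\eps$,
\[
-\mu Gw_a=-\sigma w_a-\gamma_a\eta=-w_a+O(\eps^2),\qquad -\mu Gb=Kb-\sigma b=O(\eps^2).
\]
Take $\nu$ so small that all errors involving $\nu$ are below $\eps^2$. Then (\ref{eq:wa}), (\ref{eq:data}) and (\ref{eq:final}) prove Theorem~1. \qed

\section{Analytical diagnosis of DB evolution}

Call the flow \emph{blocked} when $\psi>0$ somewhere in $0<y<\pi$. In that half of the channel, $\psi$ vanishes on the axis and is negative on the wall and for large $|x|$. A blocked flow therefore has closed streamlines around a high in the north, and by antisymmetry around a low in the south.

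In the solutions of Theorem~1 the weakest zonal wind is $U-Va+O(V\eps^2)$. The wind is westerly everywhere while $a<U/V-C\eps^2$, and the flow is blocked while $a>U/V+C\eps^2$. Maximizing $Va\sin y-Uy$ gives the intensity of the high,
\begin{equation}\label{eq:int}
\max_{y>0}\psi=\sqrt{V^2a^2-U^2}-U\arccos\frac{U}{Va}+O(V\eps^2).
\end{equation}
A history that rises from a small value to one above $U/V$ and falls back thus produces onset, maturity and decay. Relative to the ground, the dipole moves at the speed $U-V+O(V\eps^2)$.

\subsection{Effect of the mean background westerlies}

Blocking requires $a>U/V$, while Theorem~1 requires $a<1$. The next result shows that the amplitude $1$ is a barrier in both directions.

\begin{theorem}
\textup{(i)} Let $0<\delta\le\frac1{16}$. Suppose that a solution of \eqref{eq:main} has $|\theta-y|\le\delta$ everywhere at one time, and that at another time
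\begin{equation}\label{eq:core}
|\phi_y-a\cos y|\le\delta\qquad\text{for }|x-x_0|\le1,\ |y|\le\pi,
\end{equation}
for some $x_0$. Then $a\le1+C\delta^{1/2}$, where $C$ depends only on $F$.

\textup{(ii)} Let $\phi=A_0(\eps x)\sin y$ at $t=0$, where $A_0$ is a Schwartz function with maximum $a>1$. For small $\eps$ and all $t\in\mathbb R$, the coefficient $A(x,t)$ of $\sin y$ in $\phi$ satisfies
\[
\|\phi-A\sin y\|_{C^1}\le C\eps^{1/4},\qquad \big|\sup_xA(x,t)-a\big|\le C\eps^{2/5},
\]
where $C$ depends only on $F$ and $A_0$.
\end{theorem}

\begin{proof}
(i) By conservation of PV, $\theta\ge-\delta$ in $0<y<\pi$ at all times. At the second time put $\phi_1=\phi-a\sin y$, so that
\[
\theta=y-a\sin y+\mu^{-1}(\nabla^2-F)\phi_1.
\]
Let $d=\delta^{1/4}$. Average this identity against a smooth nonnegative bump supported in $|x-x_0|\le1$, $d\le y\le2d$. On the support, $|\phi_1|\le2\delta d$ and $\sin y\ge(1-d^2)y$. After two integrations by parts, the last term contributes $O(\delta/d)$. Hence $a(1-d^2)\le1+C\delta/d^2$, which is the claim.

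(ii) The quantity $\ip{(1-\mu G)(\theta-y)}{\theta-y}=2E+\gamma_*\|\theta-y\|^2$ is conserved, and it is $O(\eps)$ at $t=0$. The first mode contributes $\mu^{-2}\|A_{xx}\|^2+\mu^{-1}\|A_x\|^2$, and $1-\mu G\ge\gamma_*$ on the other modes. Writing $\theta=y-A\sin y+z$, we get
\[
\|z\|^2+\|A_x\|^2\le C\eps
\]
for all time. The higher modes of $\theta-y$ are bounded, and so they are $O(\eps^{1/4})$ in $L^4$. This gives the first estimate. The function $A$ is also uniformly bounded.

Let $H(a)=\max_{0\le y\le\pi}(a\sin y-y)$. For $a>1$ it is positive, with $H'(a)=\sqrt{1-a^{-2}}$. Let $a_1\ge a_2$ be the values of $\sup_xA$ at the times $0$ and $t$, in either order. Put $d=\min\{a_1-a_2,(a-1)/2\}$. The integral
\[
\mathcal C=\int_{0<y<\pi}\big(-\theta-H(a_1-d)\big)_+^2
\]
is conserved, because $\theta$ is transported by an area-preserving flow. At the time when $\sup A=a_2$, the integrand is at most $z^2$, so $\mathcal C\le C\eps$. At the other time we use $|A(x)-A(x')|\le C(\eps|x-x'|)^{1/2}$. It gives $A\sin y-y-H(a_1-d)\ge cd$ on a rectangle with sides $cd^2/\eps$ and $cd$. Hence $\mathcal C^{1/2}\ge c(d^5/\eps)^{1/2}-C\eps^{1/2}$. It follows that $d\le C\eps^{2/5}$, and for small $\eps$ this forces $d=a_1-a_2$.
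\end{proof}

Say that the westerly $U$ \emph{admits a complete life cycle} if there is an $a>U/V$ with the following property. For every $\delta>0$, some solution of (\ref{eq:main}) satisfies $|\theta-y|\le\delta$ at a first time, (\ref{eq:core}) at a later time, and $|\nabla\phi|\le\delta$ at a still later time. In words, a long dipole block of fixed strength grows from an arbitrarily weak disturbance and dies away again.

\begin{corollary}
The westerly $U$ admits a complete life cycle if and only if $U<\beta$. For a channel of width $W$ the condition is
\begin{equation}\label{eq:Uc}
U<U_c=\frac{\beta W^2}{4\pi^2},
\end{equation}
whatever the deformation radius.
\end{corollary}

\begin{proof}
The inequality $U<V$ is equivalent to $U<\beta$. If it holds, apply Theorem~1, with small $\eps$, to a history that goes from $\delta/2$ to a fixed value in $(U/V,1)$ and back. Conversely, Theorem~2(i) gives $U/V<a\le1$.
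\end{proof}

The value $U_c$ is the classical speed at which the long dipole mode is stationary, in line with the reasoning of Shutts (1983). The corollary shows that it is also the exact threshold for nonlinear life cycles. For $U\ge U_c$, a long dipole that reverses the wind has $a>1$, and in a uniform westerly it is permanent by Theorem~2(ii).

Equation (\ref{eq:main}) contains neither $U$ nor $\beta$, so one solution $\phi$ serves for all westerlies. The flow is blocked exactly when $\sup\phi/y>U/V$. The ratio $U/V=\mu U/(\beta+FU)$ increases with $U$, and the time unit $1/V$ does not increase. For a given $\phi$, a stronger westerly can therefore only shorten the life period, as Huang et al.\ (2007) saw in their examples. If $a(\tau)=a_m\operatorname{sech}(\tau-T/2)$ and $a(0)<U/V<a_m<1$, the life period in the original time is
\begin{equation}
\frac{2}{\nu V}\Big[\operatorname{arccosh}\frac{a_m(\beta+FU)}{(1+F)U}+O(\eps^2)\Big].
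\end{equation}

\subsection{Effect of the background westerly shear}

As $\nu\to0$, the background wind near the dipole is $U+S\cos2y$ with $S=2\sigma V\lambda_a$. Shear and amplitude are thus related by
\begin{equation}\label{eq:S}
S=\tfrac13V\eps^2M(a)^2,\qquad 8V\eps^2a^2\le S\le\tfrac{32}{3}V\eps^2a^2.
\end{equation}
By (\ref{eq:wa}), $\eps$ is fixed by the energy of the dipole and does not change during the life cycle. Since $M$ is increasing, a growing shear intensifies the dipole and contracts its zonal scale $1/(\eps M)$. To leading order, the block sets in when $S$ passes $\frac13V\eps^2M(U/V)^2$. An arbitrarily weak shear can therefore produce a block of finite strength, provided the disturbance is long enough.

This shear weakens the PV gradient $\mu V(1+2\lambda\cos2y)$ near $y=\pm\pi/2$, where the disturbance is largest. That agrees with the conclusion which Luo et al.\ (2019) drew from their forced model. For small $a$, equation (\ref{eq:R}) gives $R_a(X)\approx a\operatorname{sech}(aX/\sqrt6)$. So the weak stages of the life cycle have the shape of a modified KdV soliton.

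A linear shear breaks the antisymmetry and is not covered by Theorem~1. However, (\ref{eq:qg}) is invariant under $\psi(x,y,t)\mapsto-\psi(x,-y,t)$. This map reverses a linear shear and takes a high-over-low dipole to another such dipole with the same life period. At a fixed wind on the axis, the equation itself therefore does not prefer cyclonic to anticyclonic shear for the dipole as a whole.

\subsection{Effect of the time-dependent background westerlies}

The background in (\ref{eq:data}) is a free long wave moving at the speed $U-\sigma V$. Both at a fixed place and following the dipole, the westerly profile therefore varies in time, without any forcing. By (\ref{eq:final}) and (\ref{eq:S}), the amplitude follows the shear at the dipole with no lag on the slow time scale. The history in Theorem~1 is arbitrary. Cycles whose decay is slower than their onset, cycles with a long mature stage, and any finite number of successive blocks all occur.

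When $F=0$ the mean westerly may also vary in any smooth way. Replacing $Uy$ by $U(t)y$ and $Ut$ by $\int_0^tU\,dt$ in (\ref{eq:frame}) again leads exactly to (\ref{eq:main}). The walls remain impermeable, although such a variation needs a zonal pressure gradient. Up to $O(\eps^2)$, the flow is then blocked when $a(\nu\beta t)>U(t)/\beta$.

\section{Comparison with observed features of DB}

No new data are analyzed here. Huang et al.\ (2007) report annual mean 500-hPa westerlies at high latitudes of $3.25$, $7.35$ and $7.77$ m\,s$^{-1}$ over the Pacific, the Atlantic and the Urals. They count 1982, 848 and 533 days of DB in these regions.

At $60^\circ$N, $\beta\approx1.14\times10^{-11}$ m$^{-1}$s$^{-1}$. Formula (\ref{eq:Uc}) gives $U_c\approx7$ m\,s$^{-1}$ for an assumed width of 5000 km, and $U_c\approx10$ m\,s$^{-1}$ for 6000 km. The Pacific lies well below the threshold, and the other two regions lie much closer to it. This is consistent with the counts. It is only a comparison of magnitudes, since the atmosphere has no walls.

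\section{Concluding remarks}

The unforced equivalent barotropic vorticity equation has smooth solutions in which a dipole block grows from an arbitrarily weak disturbance, follows a prescribed history, and decays. This establishes, for the full equation with rigid walls, the possibility that Huang et al.\ (2007) proposed on the basis of a VCKdV model. The construction reaches every amplitude below overturning. That limit is sharp, and it gives the critical westerly $\beta W^2/4\pi^2$.

The results concern antisymmetric flows in an infinite channel, and the threshold concerns long dipoles with the meridional structure $\sin y$. The life cycles are slow. We have not estimated how small $\nu$ must be, so the theorem does not account for the observed duration of about ten days. Finally, these blocks drift westward faster than the easterly on their axis, so their closed streamlines do not trap fluid. By Theorem~2(i), forming an overturned long dipole from a weak PV disturbance requires forcing, dissipation or a loss of the antisymmetry.

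\bigskip
\centerline{\bf REFERENCES}
\medskip
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Arnold, V. I., 1966: On an a priori estimate in the theory of hydrodynamical stability. Izv. Vyssh. Uchebn. Zaved. Mat., no.\ 5, 3--5.

Avron, J. E., and A. Elgart, 1999: Adiabatic theorem without a gap condition. Commun. Math. Phys., 203, 445--463.

Dejak, S. I., and I. M. Sigal, 2006: Long-time dynamics of KdV solitary waves over a variable bottom. Commun. Pure Appl. Math., 59, 869--905.

Derzho, O. G., and R. Grimshaw, 2005: Rossby waves on a shear flow with recirculation cores. Stud. Appl. Math., 115, 387--403.

Friesecke, G., and R. L. Pego, 1999: Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit. Nonlinearity, 12, 1601--1627.

Hodyss, D., and T. R. Nathan, 2004: Solitary Rossby waves in zonally varying jet flows. Geophys. Astrophys. Fluid Dyn., 98, 239--262.

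Holmer, J., 2011: Dynamics of KdV solitons in the presence of a slowly varying potential. Int. Math. Res. Not., 2011, 5367--5397; arXiv:1001.1583.

Huang, F., X. Tang, S. Y. Lou, and C. Lu, 2007: Evolution of dipole-type blocking life cycles: Analytical diagnoses and observations. J. Atmos. Sci., 64, 52--73; arXiv:0803.0374.

Killworth, P. D., and M. E. McIntyre, 1985: Do Rossby-wave critical layers absorb, reflect, or over-reflect? J. Fluid Mech., 161, 449--492.

Long, R. R., 1964: Solitary waves in the westerlies. J. Atmos. Sci., 21, 197--200.

Luo, D., F. Huang, and Y. Diao, 2001: Interaction between antecedent planetary-scale envelope soliton blocking anticyclone and synoptic-scale eddies: Observations and theory. J. Geophys. Res., 106, 31795--31815.

Luo, D., W. Zhang, L. Zhong, and A. Dai, 2019: A nonlinear theory of atmospheric blocking: A potential vorticity gradient view. J. Atmos. Sci., 76, 2399--2427.

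Majda, A. J., and A. L. Bertozzi, 2002: Vorticity and Incompressible Flow. Cambridge University Press.

Malguzzi, P., and P. Malanotte-Rizzoli, 1984: Nonlinear stationary Rossby waves on nonuniform zonal winds and atmospheric blocking. Part I: The analytical theory. J. Atmos. Sci., 41, 2620--2628.

McWilliams, J. C., 1980: An application of equivalent modons to atmospheric blocking. Dyn. Atmos. Oceans, 5, 43--66.

Mu\~noz, C., 2011: On the soliton dynamics under slowly varying medium for generalized KdV equations. Anal. PDE, 4, 573--638; arXiv:0912.4725.

Nakamura, N., and C. S. Y. Huang, 2018: Atmospheric blocking as a traffic jam in the jet stream. Science, 361, 42--47.

Rex, D. F., 1950: Blocking action in the middle troposphere and its effect upon regional climate. I. An aerological study of blocking action. Tellus, 2, 196--211.

Shutts, G. J., 1983: The propagation of eddies in diffluent jetstreams: Eddy vorticity forcing of blocking flow fields. Quart. J. Roy. Meteor. Soc., 109, 737--761.

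Warn, T., 1983: The evolution of finite amplitude solitary Rossby waves on a weak shear. Stud. Appl. Math., 69, 127--133.

Weinstein, M. I., 1986: Lyapunov stability of ground states of nonlinear dispersive evolution equations. Commun. Pure Appl. Math., 39, 51--67.

}

\end{document}
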